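\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Uniform semiclassical approximations for all bifurcation
catastrophes of finite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contribution of bifurcating periodic orbits to the trace formula is
usually found by choosing a normal form and adjusting its coefficients, one
type of bifurcation at a time. We show that a single linear integral
equation gives the uniform approximation for every analytic bifurcation of
finite multiplicity, whatever its codimension and corank. The only input is
the actions and amplitudes of the real and ghost orbits and a set of
topological integers. We prove that the equation has exactly one solution
and that the error, relative to the diffraction integrals, is of order
$\hbar$ uniformly through the bifurcation. The construction extends to all
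orders in $\hbar$. For the simple catastrophes the solution follows from a
convergent iteration which starts at Gutzwiller's sum. For the hyperbolic
umbilic of the diamagnetic Kepler problem we determine the integers and
obtain the convergence factor $\sqrt3/2$.
\end{abstract}
\maketitle

In periodic orbit theory \cite{Gut90} an isolated orbit $j$ enters the
density of states through the term
\begin{equation}
 A_je^{iS_j/\hbar},\qquad
 A_j=\frac{T_je^{-i\pi\mu_j/2}}{\sqrt{|\det(M_j-1)|}},
\label{gutz}
\end{equation}
where $S_j$ is its action, $T_j$ its period, $M_j$ its stability matrix,
and $\mu_j$ its Maslov index. The amplitudes become infinite when orbits
merge. The merging orbits, including complex ``ghosts'' \cite{Kus93}, must
then be treated collectively. Collective contributions are known for the
generic bifurcations \cite{Alm87,Sie}, for those of codimension two
\cite{Sch98}, and for several further scenarios \cite{Bar99}. Main and
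Wunner \cite{MW} showed that the numerical transformation to normal form can
be avoided. They started from a hyperbolic umbilic diffraction integral and
fitted three constants to four orbits of the diamagnetic Kepler problem.
All these constructions need a model phase for the bifurcation at hand and
a determination of its coefficients. The same is true of the general theory
of coalescing saddles \cite{CFU}, where the coefficients solve nonlinear
mapping equations \cite{Uze83}. Beyond the simple catastrophes $A_k$, $D_k$,
$E_{6,7,8}$, even the list of model phases contains continuous families
\cite{AGV}.

In this Letter we give one linear equation which covers all bifurcations of
finite multiplicity, and we prove a uniform error bound for its solution.
The equation contains no model phase and no fitted constant. It builds on
the known fact that saddle contributions are coupled by integer Stokes
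constants \cite{Pha85,Ber91}. Such relations were cast as Riemann--Hilbert
problems by Dubrovin \cite{Dub}, who used an integral equation for Stokes
matrices close to unity, and by others \cite{CV,KS}. Recent algorithms
compute the Stokes constants and the contributing saddles for polynomial and
rational phases \cite{AFH}. What we add is a kernel for which the problem is
solvable for every catastrophe, the proof that orbit data then suffice
uniformly through the bifurcation, and an iteration whose convergence factor
does not depend on the distances between the actions.

As in the earlier work \cite{Alm87,Sie}, we start from the contribution of
the cluster written as an integral over a surface of section,
\begin{equation}
 {\cal I}[a]=\Big(\frac{t}{2\pi}\Big)^{d/2}\int_{\mathbb R^d}
 \chi(z)\,a(z,\varepsilon)\,e^{-t\Phi(z,\varepsilon)}\,d^dz,
 \qquad t=\frac1{i\hbar}.
\label{int}
\end{equation}
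Here $\varepsilon$ collects the energy and any other real parameters,
measured from the bifurcation. The smooth cutoff $\chi$ has small support
and equals one near $z=0$. We assume that $a$ is analytic, that $\Phi$ is
real analytic with $\Phi(0,0)=0$, and that $z=0$ is an isolated stationary
point of $\Phi(z,0)$ in $\mathbb C^d$. Its multiplicity $N$ is then finite,
and for small $\varepsilon$ it splits into $N$ real or complex stationary
points $z_j$. These are the orbits, with $S_j=\Phi(z_j)$ and
$A_j=a(z_j)/\sqrt{\det\Phi''(z_j)}$. An orbit which gives several stationary
points is counted once for each, with the corresponding fraction of
(\ref{gutz}). We denote by $e_1,\dots,e_N$ monomials which form a basis of
the power series modulo the derivatives $\partial_i\Phi(z,0)$. They appear
only in the error bound and the proofs.

We next define the integers. Let $L=e^{i\varphi}\mathbb R$,
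$|\varphi|\le\pi/4$, be an oriented line in the complex $t$ plane, with
half-planes $H_+$ above and $H_-$ below it. The physical value $1/i\hbar$
lies in $H_-$. We call $(\varepsilon,\varphi)$ {\it admissible} if all $z_j$
are nondegenerate and ${\rm Re}\,e^{i\varphi}(S_l-S_j)\ne0$ whenever
$S_l\ne S_j$. Away from the bifurcation points this excludes only finitely
many angles. Equal actions, as enforced by symmetries, are allowed.

Let $\Gamma_j^\mp$ be the steepest descent surface, or thimble, through
$z_j$ on which $\Phi$ runs along the half-line
$S_j\pm ie^{-i\varphi}[0,\infty)$. We orient it so that its saddle point
contribution for $t\in H_\mp$ is $+A_je^{-tS_j}$. For odd $d$ the branch of
$t^{d/2}$ is regarded as part of the orientation. Picard--Lefschetz theory
\cite{AGV,Pha85} gives the following relations between contours:
\begin{equation}
 \mathbb R^d\simeq\sum_jm_j\Gamma_j^-,\qquad
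 \Gamma_j^+\simeq\Gamma_j^-+\sum_{l:\ {\rm Re}\,t(S_l-S_j)>0}
 n_{lj}\Gamma_l^-\quad(t\in L).
\label{PL}
\end{equation}
The $m_j$ and $n_{lj}=n_{jl}$ are integers, and $n_{lj}=0$ if $S_l=S_j$.
The matrix $C_{lj}=2\delta_{lj}+n_{lj}$ is the symmetric intersection matrix
of the vanishing cycles. It is positive definite precisely for the simple
catastrophes \cite{AGV}.

The integers have to be supplied at one parameter value only. When the
$S_j$ and $A_j$ are continued along a real or complex parameter path which
avoids the bifurcation points, the integers change only if an action $S_l$
crosses the upward half-line of another action $S_j$. Then $\Gamma_j^-$
becomes $\Gamma_j^-+n_{lj}\Gamma_l^-$, and the usual braid rule
\cite{AGV,Dub,CV} reads
\begin{equation}
 m_l\to m_l-n_{lj}m_j,\qquad
 n_{lk}\to n_{lk}-n_{lj}n_{jk}\quad(k\ne l,j),\qquad
 n_{lj}\to-n_{lj}.
\label{braid}
\end{equation}

Instead of selecting a normal form, we now build from the actions the
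$N\times N$ matrix
\begin{equation}
 G_{lj}(t)=\delta_{lj}+n_{lj}\,e^{-t(S_l-S_j)}\,
 \Theta\big({\rm Re}\,t(S_l-S_j)\big),\qquad t\in L,
\label{G}
\end{equation}
where $\Theta$ is the step function. If the orbits are ordered by
${\rm Re}\,tS_j$, it is triangular with unit diagonal. We fix any radius
$\rho>0$ and replace the part of $G$ inside the circle $|t|=\rho$ by the
mirror image of the part outside,
\begin{equation}
 G_\rho(t)=\begin{cases}
 G(t),&|t|>\rho,\\
 \big[G(\rho^2/\bar t\,)^\dagger\big]^{-1},&|t|<\rho .
 \end{cases}
\label{mirror}
\end{equation}
We also put $G_0=G$. The linear equation is
\begin{equation}
 Y(t)=1+\frac1{2\pi i}\int_L\frac{Y(\tau)\,[G_\rho(\tau)-1]}{\tau-t}\,d\tau,
 \qquad t\in H_- ,
\label{main}
\end{equation}
for a matrix $Y$ such that the boundary values of $Y-1$ on $L$ are square
integrable. The uniform approximation is
\begin{equation}
 {\cal A}_{\rm uniform}=\sum_{l,j}\tilde A_l\,Y_{lj}(1/i\hbar)\,
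 m_j\,e^{iS_j/\hbar}.
\label{unif}
\end{equation}
At leading order, $R=1$, the row vector $\tilde A$ is just
$(A_1,\dots,A_N)$. Setting $Y=1$ then gives back Gutzwiller's sum. To reach
order $R>1$ one needs the first $R$ terms of the $\hbar$ expansions of the
isolated orbits \cite{Gas93}, written as a row $A(t)$ of series in $1/t$. In
that case $\tilde A$ is the polynomial of degree less than $R$ in $1/t$ for
which $\tilde AY=A(t)+O(t^{-R})$ as $t\to\infty$.

Our main result is that there is an $\varepsilon_0>0$ such that the
following statements hold for all admissible $(\varepsilon,\varphi)$ with
$|\varepsilon|\le\varepsilon_0$.

(i) {\it For every $\rho>0$, Eq.~(\ref{main}) has exactly one solution.}

(ii) {\it For every $\rho>0$ and all integers $R,P\ge1$ there are constants
$c$ and $\hbar_0$, independent of $\varepsilon$ and $\varphi$, such that}
\begin{equation}
 \big|{\cal I}[a]-{\cal A}_{\rm uniform}\big|\le
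 c\Big(\hbar^R\sum_{\nu=1}^N\big|{\cal I}[e_\nu]\big|+\hbar^P\Big),
 \qquad 0<\hbar<\hbar_0 .
\label{error}
\end{equation}

(iii) {\it For a simple catastrophe, (i) and (ii) also hold with $\rho=0$.
For $R=1$, Eq.~(\ref{unif}) is then exactly the combination of catastrophe
diffraction integrals which reproduces all $S_j$ and $A_j$. Let $\sigma$ be
the limit of $G(t)$ as $t\to0$ along the positive half of $L$. Put $Y_0=1$,
and let $Y_{k+1}$ be $(1-\beta)Y_k$ plus $\beta$ times the right side of
(\ref{main}) evaluated with $Y_k$. Then, in $L^2(L)$,}
\begin{equation}
 \|Y_k-Y\|\le2\kappa^k\|Y-1\|,\qquad
 \kappa=\max_{|v|=1}|1-\beta\,v^\dagger\sigma v| .
\label{rate}
\end{equation}
{\it If $\lambda$ is the lowest eigenvalue of $C$, the choice
$\beta=2\lambda/(N+1)^2$ gives $\kappa^2\le1-\lambda^2/(N+1)^2$. If the
nonzero $n_{lj}$ form the Dynkin diagram, with Coxeter number $h$, the
choice $\beta=1$ gives $\kappa\le\cos(\pi/h)$.}

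The sum in (\ref{error}) is the usual error scale of a uniform
approximation. For a tangent bifurcation it corresponds to the terms with
the Airy function and its derivative. The essential point is that $c$ stays
finite as the $A_j$ diverge. The bound therefore also holds for any limit
of (\ref{unif}) at a bifurcation point, and it shows that the choice of
$\rho$ and $\varphi$ matters only within the error.

The proof compares $Y$ with an exact solution of the relations (\ref{PL}).
Below, ``uniform'' always refers to $\varepsilon$ and $\varphi$. We shall
decrease $\varepsilon_0$ finitely many times, independently of $\rho$, $R$,
and $P$.

The first step is the standard reduction of the amplitude \cite{CFU}. By the
preparation theorem and Cartan's theorem B, on a fixed complex neighborhood
of the origin every holomorphic amplitude can be written as
$\sum_\nu b_\nu(\varepsilon)e_\nu+v\cdot\nabla\Phi$, with holomorphic
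$b_\nu$ and $v$. Partial integration replaces $v\cdot\nabla\Phi$ by
$t^{-1}\nabla\cdot v$. Terms containing $\nabla\chi$ are $O(\hbar^\infty)$,
since no stationary point lies in their support. After sufficiently many
repetitions we obtain
\begin{equation}
 {\cal I}[a]=b(t)\,{\cal I}[e]+O(\hbar^P),\qquad
 A(t)=b(t)V(t)+O(t^{-R}).
\label{reduce}
\end{equation}
Here $e$ is the column of the $e_\nu$, and the row $b(t)$ is a polynomial in
$1/t$ with uniformly bounded coefficients. The first relation is uniform.
The second is an identity of formal series, in which $V_{\nu j}(t)$ is the
saddle point series of $e_\nu$ at $z_j$. Its leading term is
$(V_0)_{\nu j}=e_\nu(z_j)/\sqrt{\det\Phi''(z_j)}$. The product $V_0V_0^T$ is
the matrix of the Grothendieck residue pairing. It is holomorphic in the
parameters, and it is nonsingular at $\varepsilon=0$ by the local duality
theorem \cite{GH}. Hence $D=(\det V_0)^2$ is holomorphic and bounded away
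from zero.

The second step is to control the integrals of the $e_\nu$ for complex $t$.
Let $X$ be the part of a small complex ball on which $|\Phi|\le\eta$. For
small $\eta$, and still smaller perturbations of $\Phi(z,0)$, the $d$-chains
in $X$ with boundary on a level set $\Phi=s$, $|s|=\eta$, have the homology
group $\mathbb Z^N$. This group is locally constant in $s$ and in the
perturbation, and the thimbles over parallel half-lines form a basis
\cite{AGV}. We take $s=s(t)=\eta\bar t/|t|$. A thimble is followed up to
$|\Phi|=\eta$ and then along the shorter arc to $s(t)$. Define
\begin{equation}
 J(t)\gamma=\Big(\frac t{2\pi}\Big)^{d/2}\int_\gamma e(z)\,e^{-t\Phi}\,d^dz .
\end{equation}
In a fixed basis of classes $\gamma$, continued with $\arg t$, this is an
$N\times N$ matrix. It is smooth on the Riemann surface of $\log t$ and
holomorphic in the parameters.

To include the real domain, displace it to
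$z+i\alpha\psi(z)\nabla\Phi$. Here $\alpha>0$ is small, and $\psi\ge0$
equals one near the origin and is supported where $\chi=1$. On the displaced
domain ${\rm Im}\,\Phi\ge\frac\alpha2\psi|\nabla\Phi|^2$. The part outside a
small fixed ball contributes $O(\hbar^\infty)$ by partial integration. The
part inside has its boundary in ${\rm Im}\,\Phi\ge{\rm const}>0$, so for
small $\varepsilon$ it can be prolonged to $s=i\eta$ at an exponentially
small cost. This defines the class in the first of Eqs.~(\ref{PL}), and
uniformly
\begin{equation}
 {\cal I}[e]=\sum_jm_j\,J(1/i\hbar)\Gamma_j^-+O(\hbar^\infty).
\label{real}
\end{equation}

We claim that, with $\delta=\eta/8N$, uniformly for large $|t|$ and bounded
$\arg t$,
\begin{equation}
 \|J\|\le c\,e^{\delta|t|},\qquad
 (\det J)^2\,e^{2t\sum_jS_j}=D+O(1/t).
\label{det}
\end{equation}
To see this, add to $\Phi$ a term $\zeta\ell(z)$ with a generic linear
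function $\ell$. Choose $\zeta_0$ and then $\varepsilon_0$ so small that all
$|S_j|\le\delta$ for $|\zeta|\le\zeta_0$, and that all stationary points are
nondegenerate for $|\zeta|=\zeta_0$. Near any given
$(\zeta,\varepsilon,\arg t)$ with $|\zeta|=\zeta_0$, use a basis of thimbles
in a generic direction close to that of steepest descent. The ordinary
saddle point method shows that $J$ equals
$[V_0+O(1/t)]\,{\rm diag}(e^{-tS_j})$ times an integer matrix of determinant
$\pm1$. By compactness (\ref{det}) holds uniformly on $|\zeta|=\zeta_0$.
But $J$, $\sum_jS_j$, and $D$ are holomorphic for $|\zeta|\le\zeta_0$. The
maximum principle carries both estimates to $\zeta=0$, which proves the
claim. By Cramer's rule it follows that $\|J^{-1}\|\le c\,e^{\eta|t|/4}$.

The third step turns $J$ into a holomorphic function of $t$. (The result is
a form of the Fourier--Laplace transformed Brieskorn lattice
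\cite{Pha85,Her03}; we derive the version with the bounds we need.) The
matrix $J$ fails to be holomorphic only through the end point $s(t)$, where
$e^{-t\Phi}=e^{-\eta|t|}$. Therefore $Q=(\partial J/\partial\bar t\,)J^{-1}$
is uniformly $O(e^{-\eta|t|/2})$. It is single valued, because a change of
homology basis cancels in it. For a large fixed $t_1$ the equation
\begin{equation}
 B_0(t)=1+\frac1\pi\int_{|\tau|>t_1}\frac{B_0(\tau)Q(\tau)}{\tau-t}\,d^2\tau
\end{equation}
is a contraction in the supremum norm. Its solution is close to unity and
continuous in $\varepsilon$. Expanding the denominator gives it a uniform
asymptotic series $1+O(1/t)$ in powers of $1/t$. Since
$\partial B_0/\partial\bar t=-B_0Q$, the product $B_0J$ is holomorphic and
invertible for $|t|>t_1$.

A turn around the origin multiplies $B_0J$ from the right by a constant
matrix $e^{2\pi i\Lambda}$. Thus $f=B_0Jt^{-\Lambda}$ is single valued. By
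Birkhoff's factorization theorem \cite{CG} we have $f=f_{\rm o}f_{\rm i}$ at
$\varepsilon=0$. The outer factor is holomorphic and invertible for
$2t_1\le|t|\le\infty$, and the inner one for $0<|t|\le2t_1$. For small
$\varepsilon$ the matrix $f_{\rm o}^{-1}ff_{\rm i}^{-1}$ is close to unity
on an annulus around $|t|=2t_1$. It therefore splits as
$g_{\rm o}g_{\rm i}$, with an outer and an inner factor close to unity
\cite{CG}. Hence $(f_{\rm o}g_{\rm o})^{-1}B_0J$ continues inward as
$g_{\rm i}f_{\rm i}t^\Lambda$. After normalizing the prefactor at infinity
we obtain a matrix $F(t)$, holomorphic on the whole surface of $\log t$,
with
\begin{equation}
 F=B_1J\quad(|t|>2t_1),\qquad B_1=1+O(1/t).
\label{F}
\end{equation}
Here $B_1$ has a uniform asymptotic series in $1/t$, and $F$ and $F^{-1}$
are uniformly bounded on compact sets.

The fourth step constructs the solution of (\ref{main}). Let $Z_\pm(t)$,
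$t\in H_\pm$, be the matrix with the columns $F(t)\Gamma_j^\pm e^{tS_j}$. By
Eq.~(\ref{PL}),
\begin{equation}
 Z_+=Z_-G\ \ \hbox{on }L,\qquad Z_\pm\sim B_1(t)V(t)\ \ (t\to\infty).
\label{Z}
\end{equation}
The expansion is needed only at fixed $(\varepsilon,\varphi)$. It holds up
to the edges of the half-planes, because admissibility allows the half-lines
to be tilted slightly without meeting another action.

On the circle $|t|=\rho$ the matrices $Z_\pm$ and their inverses are
{\it uniformly} bounded. This follows from the bounds on $F$, provided that
the thimbles have only finitely many possible coordinates in the fixed
basis. To check this, prescribe which actions are equal. The admissible
points $(\varepsilon,\varphi,z_1,\dots,z_N)$ with this pattern form a
relatively compact semianalytic set, and such a set has finitely many
connected components \cite{BM}. Within a component no action crosses the
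half-line of another, so the thimble classes are constant up to sign.

We now use the spectral factorization theorem \cite{WM,CG}. It states that a
bounded and uniformly positive matrix function on the circle equals
$\Omega\Omega^\dagger$ almost everywhere, where $\Omega$ and $\Omega^{-1}$
are bounded and holomorphic for $\rho<|t|\le\infty$. We apply it to the
function given by $Z_\pm Z_\pm^\dagger$ on the two semicircles. By the
maximum principle, $\Omega$ and $\Omega^{-1}$ inherit the uniform bounds of
$Z_\pm$ and $Z_\pm^{-1}$ on the circle. The matrices
$W_\pm=\Omega^{-1}Z_\pm$ are unitary on the semicircles. Hence the
reflection $W_\pm(t)=[W_\pm(\rho^2/\bar t\,)^\dagger]^{-1}$ continues them
holomorphically to all of $H_\pm$, where they are bounded and have bounded
inverses. (The same device underlies the Iwasawa decomposition of loop
groups \cite{PS}, and a related gluing is used in $tt^*$ geometry
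\cite{CV,Her03}.) Reflecting the first of Eqs.~(\ref{Z}) gives
$W_+=W_-G_\rho$ on the whole line. Therefore
\begin{equation}
 Y_\pm=V_0^{-1}\Omega(\infty)W_\pm
\label{Y}
\end{equation}
satisfies $Y_+-Y_-=Y_-(G_\rho-1)$. The functions $Y_\pm-1$ are bounded and
$O(1/t)$, so they lie in the Hardy spaces $H^2(H_\pm)$. Cauchy's formula
shows that $Y=Y_-$ solves (\ref{main}).

For uniqueness, let $\Pi$ be the orthogonal projection of $L^2(L)$ onto
$H^2(H_-)$. For $t\in H_-$ the Cauchy integral acts as $-\Pi$, so
Eq.~(\ref{main}) reads
\begin{equation}
 {\cal T}(Y-1)=-\Pi(G_\rho-1),\qquad{\cal T}u=\Pi(uG_\rho),
\label{T}
\end{equation}
where ${\cal T}$ acts on rows $u\in H^2(H_-)$. Since $G_\rho=W_-^{-1}W_+$,
this operator has the bounded inverse $u\mapsto\Pi(uW_+^{-1})W_-$. This
proves (i).

The last step is the error bound. Put $B=\Omega(\infty)\Omega^{-1}B_1$. By
Cauchy's estimates for $\Omega^{-1}$, the matrix $B=1+O(1/t)$ has a uniform
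asymptotic series. Equations (\ref{Z}) and (\ref{Y}) give
$Y\sim V_0^{-1}B(t)V(t)$. Comparing the definition of $\tilde A$ with
(\ref{reduce}), we see that $\tilde AV_0^{-1}$ consists of the first $R$
terms of the series of $bB^{-1}$. The divergent amplitudes have thus
cancelled against $V_0^{-1}$, and {\it uniformly}
\begin{equation}
 \tilde AV_0^{-1}B(t)=b(t)+O(t^{-R}).
\end{equation}
For $1/\hbar>\max(2\rho,2t_1)$, Eqs.~(\ref{unif}), (\ref{F}), (\ref{Y}), and
(\ref{real}) now yield
\begin{equation}
 {\cal A}_{\rm uniform}=\tilde AV_0^{-1}B\sum_jm_jJ\Gamma_j^-
 =\big[b(t)+O(\hbar^R)\big]\big({\cal I}[e]+O(\hbar^\infty)\big).
\label{last}
\end{equation}
Subtracting the first of Eqs.~(\ref{reduce}) proves (ii).

We turn to the simple catastrophes, which include all seven elementary ones,
and set $\rho=0$. Positivity of $C=\sigma+\sigma^T$ is known to ensure
solvability of the related $tt^*$ problems \cite{HS}. Here it gives a rate
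of convergence. Let $U_\alpha$ be the diagonal unitary matrix with entries
$\exp[i({\rm Im}\,tS_j+\alpha\,{\rm Re}\,tS_j)]$. The Fourier transform of
$1/[\pi(1+\alpha^2)]$ is $e^{-|\cdot|}$, so on the positive half of $L$
\begin{equation}
 G(t)=\int_{-\infty}^\infty U_\alpha^\dagger\,\sigma\,U_\alpha\,
 \frac{d\alpha}{\pi(1+\alpha^2)} .
\end{equation}
On the negative half the same holds with $\sigma^T$. Consequently
$|u(1-\beta G)u^\dagger|\le\kappa|u|^2$ for every row $u$, whatever the
actions are. Integrating along $L$ shows that the numerical radius of
$1-\beta{\cal T}$ is at most $\kappa$. Berger's power inequality
\cite{Pea66} then gives $\|(1-\beta{\cal T})^k\|\le2\kappa^k$. For
$\kappa<1$ the operator ${\cal T}$ is therefore invertible. Each iteration
multiplies the error by $1-\beta{\cal T}$, which proves (\ref{rate}).

Since $C$ is positive definite, $|n_{lj}|\le1$. For unit vectors we thus
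have $|v^\dagger\sigma v|\le(N+1)/2$ and
${\rm Re}\,v^\dagger\sigma v\ge\lambda/2$. It follows that
$\kappa^2\le1-\beta\lambda+\beta^2(N+1)^2/4$, which gives the first bound on
$\kappa$. For $\beta=1$ we have
$\kappa\le\max\sum_{l>j}|n_{lj}||v_l||v_j|$. This is half the largest
eigenvalue of the matrix $|n_{lj}|$, and for a Dynkin diagram that
eigenvalue is $2\cos(\pi/h)$. Note that only $\kappa$ is independent of the
actions. The initial error $\|Y-1\|$ need not stay bounded as orbits merge.

It remains to identify the solution. In suitable analytic coordinates
$\Phi=\Phi_0+\sum_\nu\xi_\nu(\varepsilon)e_\nu$, where $\Phi_0$ is
quasihomogeneous of weight one \cite{AGV}. The variables have weights $w_i$,
and the basis monomials $e_\nu$ in these coordinates have weights
$0\le\omega_\nu\le\sum_i(1-2w_i)=1-2/h$. By (\ref{reduce}), it is enough to
prove (\ref{error}) for this basis. In place of $F$ we take the integrals
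over the complete thimbles of this polynomial, which are the canonical
diffraction integrals. They are entire in $\xi$, and they differ from $J$ by
uniformly exponentially small tails. Scaling the variables gives, for row
$\nu$,
\begin{equation}
 F_\nu(t;\xi)=t^{1/2-1/h-\omega_\nu}
 F_\nu\big(1;t^{1-\omega_1}\xi_1,\dots,t^{1-\omega_N}\xi_N\big).
\end{equation}
Thus $Z_\pm=O(|t|^{-1/2+1/h})$ at the origin, and $Z_\pm-V_0$ lies in
$H^2(H_\pm)$. By (\ref{Z}) and Cauchy's formula, the unique solution is
$Y=V_0^{-1}Z_-$. Equation (\ref{last}) now holds with $B=1$, which gives the
error bound. For $R=1$ the row $\tilde AV_0^{-1}$ contains the coefficients
of the polynomial amplitude which reproduces all $A_j$. This completes the
proof of (iii). The control parameters $\xi_\nu$ occur in the proof, but
they never have to be calculated.

As an example we take the four orbits of Ref.~\cite{MW}, with the label 1
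for {\tt 00+-}, the labels 2 and 3 for {\tt 0-+-{}-} and its time reversal,
and the label 4 for {\tt +++-{}-{}-}. Main and Wunner found numerically that
they follow the pattern of
\begin{equation}
 \Phi=p^3+q^3+y(p+q)^2+x(p+q),\qquad y>0,
\end{equation}
where $x$ decreases with the scaled energy $\tilde E$. The two bifurcations
lie at $x=4y^2/3$ and $x=0$, corresponding to $\tilde E_b^{(1)}=-0.09689$
and $\tilde E_b^{(2)}=-0.09451$. We use this identification only to find the
integers. The stationary values are $S_2=S_3=0$ and
\begin{equation}
 S_{1,4}=\tfrac43y\big(\tfrac89y^2-x\big)
 \mp4\big(\tfrac49y^2-\tfrac x3\big)^{3/2}.
\end{equation}

Consider first the fold $p^3+xp$ with $x<0$. Denote its valleys at
$\arg p=0,\pm2\pi/3$ for $t>0$ by $0$ and $\pm$. The path $\Gamma^-_{\max}$
runs from $+$ to $-$, the path $\Gamma^-_{\min}$ from $-$ to $0$, and
$\Gamma^+_{\min}$ from $+$ to $0$. Hence
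$\Gamma^+_{\min}=\Gamma^-_{\min}+\Gamma^-_{\max}$ and
$\Gamma^+_{\max}=\Gamma^-_{\max}$. At $y=0$ the umbilic is a sum of two
folds, and its thimbles are products of these paths. This gives the first
row of the table below, with the phases of Eq.~(\ref{gutz}). The row remains
valid for $y>0$, because $S_1<0<S_4$ for all $x<0$.

We continue the actions and amplitudes around the two bifurcations through
${\rm Im}\,\tilde E>0$, i.e., ${\rm Im}\,x<0$, and take $\varphi>0$
sufficiently small. Around $x=0$ the difference $S_{2,3}-S_1\approx x^2/4y$
makes a full counterclockwise turn. Rule (\ref{braid}) applies first with
$l=2,3$ and $j=1$, and then with $l=1$ and $j=2,3$. This gives the second
row. The crossing of $S_4$ and $S_{2,3}$ at $x=y^2$ has no effect, since
$n_{24}=n_{34}=0$. Around $x=4y^2/3$ the difference $S_4-S_1$ turns by
$3\pi/2$. The rule applies with $(l,j)=(4,1)$ and then with $(1,4)$. No
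further crossing occurs, because ${\rm Re}\,S_{1,4}<0$ for larger $x$. With
$n_{23}=0$ throughout, we find
\begin{equation}
\begin{array}{c|ccc|c|c}
 &n_{12}=n_{13}&\ n_{14}\ &n_{24}=n_{34}&(m_1,m_2,m_3,m_4)&\beta\\ \hline
 \tilde E>\tilde E_b^{(2)}&1&1&1&(1,1,1,1)&2/3\\
 \tilde E_b^{(1)}<\tilde E<\tilde E_b^{(2)}&1&1&0&(1,0,0,1)&1\\
 \tilde E<\tilde E_b^{(1)}&0&1&-1&(1,0,0,0)&1
\end{array}
\label{table}
\end{equation}
In the last row orbit 1 has become the ghost with ${\rm Im}\,S>0$. This is
the ghost which reproduces the exponential tail in Ref.~\cite{MW}.

In the last two rows the $n_{lj}$ form the Dynkin diagram $D_4$, for which
$h=6$, so that $\kappa\le\sqrt3/2$. In the first row the Hermitian matrix
$e^{i\theta}(\sigma-1)+e^{-i\theta}(\sigma-1)^T$ has the characteristic
polynomial $r(r^3-5r-4\cos\theta)$. The Hermitian part of
$e^{i\theta}(1-\frac23\sigma)$ has the eigenvalues $(\cos\theta-r)/3$. For
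$r=0$ their modulus is at most $1/3$. For the roots of the cubic, which obey
$|r|<3$, they equal $(r^3-9r)/12$ and have modulus at most $\sqrt3/2$. Thus
$\kappa\le\sqrt3/2$ in all three energy ranges. With these integers,
Eqs.~(\ref{main}) and (\ref{unif}) take the classical actions and amplitudes
directly as input. They reproduce all of them exactly in the limit of
isolated orbits, which the three-constant fit does only approximately.

In conclusion, the collective contribution of any analytic bifurcation of
finite multiplicity follows from its orbits and the integers $m_j$ and
$n_{lj}$ through one linear equation. The equation is always uniquely
solvable, and its error is bounded uniformly through the bifurcation, to any
order in $\hbar$ for which the orbit data are given. This includes the
catastrophes with moduli, in any number of degrees of freedom. The result
is local, as are the normal form constructions. We have not evaluated
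$\varepsilon_0$ or $c$ for a particular Hamiltonian, and we report no
numerical comparison with quantum spectra. Since only the form (\ref{int})
of the integral was used, the same equation applies to closed orbit theory
and to caustics in optics and scattering.

\end{document}
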